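\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{$\alpha_i$-Metric Graphs: the Conjectured Hyperbolicity Bound Fails for Every $i\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an $\alpha_i$-metric graph, two shortest paths glued along a common end edge form a walk that is at most $i$ longer than a shortest path. Dragan and Ducoffe proved that such a graph has Gromov hyperbolicity at most $i+\lceil (i+1)/2\rceil$. They conjectured that the optimal bound is $(i+1)/2$, as it is for $i\le 1$. We disprove this conjecture for every $i\ge 2$. Our smallest counterexample is a planar graph with $21$ vertices. No additive constant can repair the conjecture: for every $i\ge 4$, we construct a planar $\alpha_i$-metric graph of hyperbolicity at least $2i/3$. We also lower the upper bound to $(5i+3)/4$. Both known bounds are thereby improved for all $i\ge 2$, and the range for the optimal coefficient of $i$ shrinks from $[1/2,3/2]$ to $[2/3,5/4]$.
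\medskip

{\it Keywords:} metric graph classes; $\alpha_i$-metric; Gromov hyperbolicity; interval thinness; planar graphs.
\end{abstract}

\section{Introduction}

In a tree, two paths that overlap in an end edge and leave it in opposite directions form a path. Also, the three ways of splitting four vertices of a tree into two pairs give three distance sums, of which the two largest are equal. Allowing an additive error in either property gives a measure of tree-likeness. This paper compares the two measures.

Our graphs $G=(V,E)$ are finite, connected, simple and unweighted. We write $d(u,v)$ for the distance between two vertices, and $d(S,T)$ for the least distance between two vertex sets. The \emph{interval} $I(u,v)$ is the union of all shortest $(u,v)$-paths. Its vertices at a given distance from $u$ form a \emph{slice}. Call a quadruple $(b,p,q,c)$ a \emph{bow} on the edge $pq$ if $d(b,q)=d(b,p)+1$ and $d(c,p)=d(c,q)+1$. Its \emph{defect} is
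$$D=d(b,p)+1+d(q,c)-d(b,c).$$
The reversed bow $(c,q,p,b)$ has the same defect. The following two properties are due to Chepoi and Yushmanov~\cite{Ch88,YuCh91} and to Gromov~\cite{Gromov}, respectively.
\begin{description}
\item[$\alpha_i$-metric property:] every bow has defect at most $i$.
\item[$\delta$-hyperbolicity:] for all $u,v,w,x\in V$, the sum $d(u,w)+d(v,x)$ exceeds $\max\{d(u,v)+d(w,x),\,d(u,x)+d(v,w)\}$ by at most $2\delta$.
\end{description}
The \emph{hyperbolicity} $\delta(G)$ is the least $\delta$ for which $G$ is $\delta$-hyperbolic. Let $f(i)$ be the largest hyperbolicity of an $\alpha_i$-metric graph.

\medskip
\noindent
{\bf Related work on $\alpha_i$-metrics and hyperbolicity.}
Chordal graphs are $\alpha_1$-metric and distance-hereditary graphs are $\alpha_2$-metric~\cite{Ch88,YuCh91}. Dragan and Ducoffe~\cite{DD23} showed that the radius, the diameter and all eccentricities of an $\alpha_i$-metric graph can be estimated in linear time with additive error $O(i)$, much as in hyperbolic graphs~\cite{CDEHV08}. Their method is to walk from a vertex of an interval towards a third vertex. Either the walk stays in its slice, or it creates a bow, and then the $\alpha_i$-metric property gives a distance estimate. They combine this with the fact that slices have diameter at most $i+1$.

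In the sequel~\cite{DD24}, they proved that
$$\frac{i+1}{2}\le f(i)\le i+\left\lceil\frac{i+1}{2}\right\rceil$$
and that $f(1)=1$. The latter extends the theorem that chordal graphs are $1$-hyperbolic~\cite{BKM01}. The lower bound is also exact for $i=0$. They conjectured that it is always exact.
\begin{description}
\item[Conjecture (Dragan and Ducoffe~\cite{DD24}):] every $\alpha_i$-metric graph is $\frac{i+1}{2}$-hyperbolic.
\end{description}
The conjecture is restated by Dragan, Ducoffe, Habib and Viennot~\cite{DDHV}. We know of no improvement of either bound since~\cite{DD24}.

\medskip
\noindent
{\bf Our Contribution.}
We show that the conjecture holds only for $i\le 1$. More precisely, for every $i\ge 2$,
\begin{equation}\label{eq:main}
\frac{i+\max\{2,\lceil i/3\rceil\}}{2}\ \le\ f(i)\ \le\ \frac{5i+3}{4}.
\end{equation}
We do not determine $f(i)$ exactly.

Section~\ref{sec:general} treats arbitrary $i$. In Section~\ref{sec:upper}, we apply the slice method of~\cite{DD23} to two shortest paths at once. If they start at the two ends of a suitable edge inside a slice, they are forced to move apart, and thinness limits how long this can last. This gives the upper bound in~(\ref{eq:main}).

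The lower bound uses the same edge-by-edge view of the $\alpha_i$-metric property: we locate the edges that carry bows of large defect, and remove them. Removing edges changes distances and may create new bows. To control this effect we introduce \emph{cones} in Section~\ref{sec:cones}. In Section~\ref{sec:lower}, we use them to build planar $\alpha_i$-metric graphs of hyperbolicity at least $(i+\lceil i/3\rceil)/2$ for all $i\ge 4$.

Section~\ref{sec:small} gives counterexamples with $21$ and $32$ vertices for the two remaining values $i=2$ and $i=3$. The only external result used in our proofs is Lemma~\ref{lm:thin}.

\section{Hyperbolicity of $\alpha_i$-metric graphs for arbitrary $i$}\label{sec:general}

We begin with a simple observation. Let $\Delta_y(b,c)=d(b,y)+d(y,c)-d(b,c)$ be the \emph{detour} made by going from $b$ to $c$ through $y$.

\begin{lemma}\label{lm:bow}
In any graph, the defect of a bow $(b,p,q,c)$ satisfies $D=\Delta_p(b,c)=\Delta_q(b,c)$ and $D\le 2\min\{d(b,p),d(c,q)\}$. If $D=2d(b,p)$, then $b\in I(p,c)$.
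\end{lemma}
\begin{proof}
The equalities follow from the definition of a bow. They give $D=2d(b,p)-\Delta_b(p,c)=2d(c,q)-\Delta_c(q,b)$, and detours are nonnegative. \qed
\end{proof}

\subsection{An upper bound from thin slices}\label{sec:upper}

Here we prove that $f(i)\le (5i+3)/4$. We rely on the following known fact.

\begin{lemma}[\cite{DD23}]\label{lm:thin}
In an $\alpha_i$-metric graph, any two vertices in the same slice of an interval are at distance at most $i+1$.
\end{lemma}

In the next three lemmas, $v,w,x$ are arbitrary vertices of an $\alpha_i$-metric graph. For $y\in I(v,x)$, put
$$A(y)=\Delta_y(v,w),\qquad B(y)=\Delta_y(w,x).$$
Orient all shortest $(v,x)$-paths from $v$ to $x$. An edge of such a path is \emph{descending}, \emph{flat} or \emph{ascending} if it changes the distance to $w$ by $-1$, $0$ or $1$. It then changes the pair $(A,B)$ by $(0,-2)$, $(1,-1)$ or $(2,0)$, respectively. In particular, $A$ never decreases and $B$ never increases along these paths.

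\begin{lemma}\label{lm:rules}
\begin{enumerate}
\item[$(a)$] Both ends of a descending edge have $A\le i$. Both ends of an ascending edge have $B\le i$.
\item[$(b)$] If $y\in I(v,x)$ and $A(y),B(y)>i$, then $y$ has a neighbor $y'$ in its own slice that is closer to $w$. It satisfies $A(y')=A(y)-1$ and $B(y')=B(y)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A descending edge $yz$ gives the bow $(v,y,z,w)$, and an ascending edge $yz$ gives the bow $(w,y,z,x)$. So $(a)$ follows from Lemma~\ref{lm:bow}.

In $(b)$ we have $y\ne w$, as $A(y)>0$. Let $y'$ be a neighbor of $y$ closer to $w$. If $y'$ were farther than $y$ from $v$ or from $x$, we would get a bow of defect $A(y)$ or $B(y)$. Hence neither distance increases. Since $y\in I(v,x)$, both are unchanged. \qed
\end{proof}

First we find a vertex of the interval at which both detours are small. The extremal choice is a variant of the one in~\cite[Lemma~4]{DD23}.

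\begin{lemma}\label{lm:some}
Some $y\in I(v,x)$ satisfies $A(y)\le i+1$ and $B(y)\le i$.
\end{lemma}
\begin{proof}
Among the vertices of $I(v,x)$ with $A\le i+1$, which include $v$, choose $y$ with $B(y)$ minimum. Suppose that $B(y)>i$. If $A(y)=i+1$, then Lemma~\ref{lm:rules}$(b)$ contradicts the choice of $y$. So $A(y)\le i$. As $B(y)>0$, we have $y\neq x$, and $y$ has a neighbor $z$ closer to $x$. The edge $yz$ is not ascending, by Lemma~\ref{lm:rules}$(a)$. Therefore $A(z)\le i+1$ and $B(z)<B(y)$, again a contradiction. \qed
\end{proof}

The main step is a bound that holds at every vertex of the interval.

\begin{lemma}\label{lm:every}
If $y\in I(v,x)$ and $A(y),B(y)>i$, then $A(y)+B(y)\le 3i+2$.
\end{lemma}
\begin{proof}
Let $P$ be a shortest $(v,x)$-path through $y$. By monotonicity, the vertices of $P$ with $A,B>i$ form a subpath $p_0,\dots,p_m$. It contains neither $v$ nor $x$. By Lemma~\ref{lm:rules}$(a)$, every edge of $P$ with an end in this subpath is flat. Hence $A(p_0)=B(p_m)=i+1$ and
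$$A(y)+B(y)=2i+2+m.$$
Moreover, all the $p_t$ are at the same distance $R$ from $w$. We must show that $m\le i$.

By Lemma~\ref{lm:rules}$(b)$, $p_0$ has a neighbor $q_0$ in its slice with $d(q_0,w)=R-1$ and $B(q_0)=i+m$. Let $q_0,\dots,q_m$ be the beginning of a shortest $(q_0,x)$-path. We claim that $d(q_m,w)<R$. Otherwise some edge $q_tq_{t+1}$ with $t<m$ ascends from distance $R-1$ to distance $R$. But then $B(q_t)=i+m-t>i$, contrary to Lemma~\ref{lm:rules}$(a)$.

The vertices $p_m$ and $q_m$ lie in the same slice, $m$ slices after $p_0$ and $q_0$. So $d(p_0,q_m)$ and $d(q_0,p_m)$ belong to $\{m,m+1\}$. We exclude the value $m$ for both.
\begin{itemize}
\item A $(p_0,q_m)$-path of length $m$ would be part of a shortest $(v,x)$-path. Along it $A\ge A(p_0)>i$, so it has no descending edge. This contradicts $d(q_m,w)<R$.
\item A $(q_0,p_m)$-path of length $m$ would also be part of a shortest $(v,x)$-path. Along it $B\ge B(p_m)>i$, so it has no ascending edge. This contradicts $d(q_0,w)<R$.
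\end{itemize}
Thus $(p_m,p_0,q_0,q_m)$ is a bow. By Lemma~\ref{lm:thin}, its defect is at least $2m+1-(i+1)$. As the defect is at most $i$, we get $m\le i$. \qed
\end{proof}

\begin{theorem}\label{th:upper}
Every $\alpha_i$-metric graph $G$ satisfies $\delta(G)\le (5i+3)/4$.
\end{theorem}
\begin{proof}
Let $\delta=\delta(G)$. Choose $u,v,w,x$ so that $d(u,w)+d(v,x)$ exceeds each of the other two distance sums by at least $2\delta$. By Lemma~\ref{lm:some}, applied with $u$ in place of $w$, some $y\in I(v,x)$ has $\Delta_y(v,u)\le i+1$ and $\Delta_y(u,x)\le i$. The distances from $y$ to $u,v,w,x$ add up to at least $d(u,w)+d(v,x)$. Therefore
$$\Delta_y(v,w)+\Delta_y(u,x)\ge 2\delta,\qquad \Delta_y(w,x)+\Delta_y(v,u)\ge 2\delta.$$
It follows that $A(y)\ge 2\delta-i$ and $B(y)\ge 2\delta-i-1$. If $2\delta\le 2i+1$, we are done. Otherwise $A(y),B(y)>i$, and Lemma~\ref{lm:every} gives $4\delta-2i-1\le 3i+2$. \qed
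\end{proof}

\subsection{Cones over shortest paths}\label{sec:cones}

All our counterexamples are obtained from a graph $K$, the \emph{core}, by the following operation. Let $P=(t_0,\dots,t_n)$ be a shortest path of $K$. A \emph{cone} with \emph{base} $P$ has a vertex $[l,r]$ for all $0\le l\le r\le n$, where $[l,l]$ is identified with $t_l$. The vertices with $l<r$ are \emph{new}. The cone has two kinds of edges.
\begin{itemize}
\item Each new vertex $[l,r]$ is the upper end of two \emph{steep} edges, leading to $[l+1,r]$ and to $[l,r-1]$.
\item A \emph{rung} joins $[l,r]$ to $[l+1,r+1]$. The rungs with $l=r$ are the edges of $P$. Which of the other rungs are present will be specified in each construction.
\end{itemize}
For a cone vertex $z=[l_z,r_z]$, its \emph{height} is $h(z)=r_z-l_z$ and its \emph{shadow} is $\bar z=\{t_{l_z},\dots,t_{r_z}\}$. A core vertex $z$ has height $0$ and shadow $\{z\}$.

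\begin{lemma}\label{lm:cone}
Let $G$ be obtained from $K$ by attaching cones with disjoint sets of new vertices.
\begin{enumerate}
\item[$(a)$] The core and all cones are isometric subgraphs of $G$.
\item[$(b)$] For $y,z$ in the same cone,
$$\max\{|l_y-l_z|,|r_y-r_z|,|h(y)-h(z)|\}\le d(y,z)\le |l_y-l_z|+|r_y-r_z|.$$
In particular, $d(y,z)=h(y)-h(z)$ if $\bar y\supseteq\bar z$.
\item[$(c)$] Unless $y$ and $z$ are new vertices of the same cone, $d(y,z)=h(y)+h(z)+d(\bar y,\bar z)$.
\item[$(d)$] If $(b,p,q,c)$ is a bow on a steep edge with upper end $p$, then $b$ is a new vertex of the cone of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge of a cone changes each of $l,r,h$ by at most $1$. This gives the lower bound in $(b)$ for paths inside the cone. For the upper bound use steep edges, first enlarging the shadow and then shrinking it. In particular, no cone shortens its base, so $K$ is isometric. Each base is then a shortest path of $G$, so each cone is isometric too. This proves $(a)$ and $(b)$.

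By $(b)$, a cone vertex $y$ is at distance at least $h(y)+d(\bar y,t)$ from any vertex $t$ of its base. This value is attained by going down to $\bar y$ and then along the base. The base separates the new vertices from the rest of $G$, and $(c)$ follows.

Finally, let $b$ not be a new vertex of the cone of $p$. Since $d(\bar b,\bar q)\le d(\bar b,\bar p)+1$, part $(c)$ gives $d(b,q)\le d(b,p)$. This proves $(d)$. \qed
\end{proof}

\subsection{Planar $\alpha_i$-metric graphs of hyperbolicity at least $2i/3$}\label{sec:lower}

We start from a rhombus of side $s$ in the triangular grid. Its four corners witness hyperbolicity $s/2$, and its bows of largest defect lie on edges near these corners. Near the two acute corners we delete such edges. Near the two obtuse corners they are needed by long shortest paths, so we cut these corners out and replace them with cones.

Fix integers $k\ge 2$ and $i\ge 3k-2$, and put $s=i+k$. Note that $2k\le 3k-2\le i$. The graph $G_{i,k}$ is defined as follows.
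\begin{itemize}
\item The core consists of the points $(X,Y)\in\{0,\dots,s\}^2$ outside the two \emph{notches}
$$\{X<k,\ Y>s-k\}\qquad\mbox{and}\qquad\{Y<k,\ X>s-k\}.$$
\emph{Axis} edges join core points that differ by $(1,0)$ or $(0,1)$. \emph{Diagonal} edges join core points $(X,Y)$ and $(X+1,Y-1)$ with $k\le X+Y\le 2s-k$.
\item The \emph{upper cone} has base $(t_0,\dots,t_{2k})$, where $t_j=(j,s-k)$ for $j\le k$ and $t_j=(k,s-2k+j)$ for $j\ge k$. For $l<r$, it contains the rung from $[l,r]$ to $[l+1,r+1]$ exactly when $l<k\le r$.
\item The \emph{lower cone} is the mirror image of the upper cone under the exchange of $X$ and $Y$.
\end{itemize}
The bases are shortest paths of the core, since $X+Y$ increases by $1$ along each of their edges. They are disjoint and lie on the outer face of the core, so $G_{i,k}$ is planar.

We give each vertex four coordinates $(X,Y,Z,W)$. They are modelled on the known scale-$2$ embeddings of plane triangulations with inner degrees at least $6$ into hypercubes (see~\cite{CDV06}). A core vertex has $Z=X+Y$ and $W=0$. The vertex $[l,r]$ of the upper cone has
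\begin{align*}
X&=\min\{l,k\}, & Y&=s-2k+\max\{r,k\},\\
Z&=s-2k+\max\{l,k\}+\min\{r,k\}, & W&=r-l.
\end{align*}
The two definitions agree on the base. In the lower cone, $X$ and $Y$ are exchanged and $W$ is negated. The maps
$$\sigma(X,Y,Z,W)=(Y,X,Z,-W),\qquad \tau(X,Y,Z,W)=(s-X,s-Y,2s-Z,-W)$$
are automorphisms that exchange the two cones. Their product acts on each cone by $[l,r]\mapsto[2k-r,2k-l]$. From the definitions, every vertex satisfies
\begin{equation}\label{eq:coords}
0\le X,Y\le s,\qquad Y\le Z\le X+s,\qquad X<k\ \Rightarrow\ Z\le s.
\end{equation}

Let $\rho(y,z)$ be half the $\ell_1$-distance between the coordinate vectors of $y$ and $z$. Every edge changes exactly two coordinates, each by $1$. Hence $d\ge\rho$.

\begin{lemma}\label{lm:dist}
Let $y$ be a core vertex of $G_{i,k}$ and let $z$ be any vertex. If $d(y,z)\ne\rho(y,z)$, then $z$ is a core vertex, $d(y,z)\le k$, and neither $y$ nor $z$ lies on a base.
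\end{lemma}
\begin{proof}
First let $z$ be a core vertex. If $X_y\le X_z$ and $Y_y\le Y_z$, or conversely, then the core contains a monotone path of axis edges between $y$ and $z$. Its length is $\rho(y,z)$.

Otherwise we may assume that $\xi=X_z-X_y$ and $\eta=Y_y-Y_z$ are positive. Then $\rho(y,z)=\max\{\xi,\eta\}$, and the rectangle spanned by $y$ and $z$ avoids the notches. Inside it we can use $|\xi-\eta|$ axis edges and $\min\{\xi,\eta\}$ diagonal steps, making the latter at any one value of $Z$ between $Z_y$ and $Z_z$. So $d(y,z)=\rho(y,z)$ unless $Z_y,Z_z<k$ or $Z_y,Z_z>2s-k$. Base vertices have $|Z-s|\le k$, so they do not occur in these two cases. By $\tau$, assume that $Z_y,Z_z<k$. Walk from $y$ to the column $X=X_z$, increasing $X$ at every step, by axis edges while $Z<k$ and by diagonal edges once $Z=k$. We arrive at a point $(X_z,Y')$ with $Y'\ge Y_z$ and $X_z+Y'\le k$. Going down to $z$ gives $d(y,z)\le X_z+Y'\le k$.

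Now let $z=[l,r]$ be a new vertex, by $\sigma$ in the upper cone. By induction on the height, it suffices to show that one of the two steep edges down from $z$ decreases $\rho(y,\cdot)$. Both move $W$ towards $W_y=0$. If both move their other coordinate away from that of $y$, then one of the following holds:
\begin{itemize}
\item $l<k<r$, $X_y\le l$ and $Y_y\ge s-2k+r$;
\item $r\le k$, $X_y\le l$ and $Z_y\ge s-k+r$;
\item $l\ge k$, $Z_y\le s-k+l$ and $Y_y\ge s-2k+r$.
\end{itemize}
As $Z_y=X_y+Y_y$ and $l<r$, each case gives $X_y<k$ and $Y_y>s-k$. This places $y$ in a notch, which is impossible. \qed
\end{proof}

We now bound the defects, one kind of edge at a time.

\begin{lemma}\label{lm:core}
Every bow $(b,p,q,c)$ on a core edge of $G_{i,k}$ has defect $D\le i$.
\end{lemma}
\begin{proof}
As $2k\le i$, Lemma~\ref{lm:bow} lets us assume that $d(b,p),d(c,q)>k$. By Lemma~\ref{lm:dist}, the four distances from $p,q$ to $b,c$ are then given by $\rho$. Consequently, in each of the two coordinates changed by $pq$, the vertex $b$ is on the side of $p$ and $c$ is on the side of $q$. These two coordinates contribute nothing to the right-hand side of
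$$D\le\rho(b,p)+\rho(p,q)+\rho(q,c)-\rho(b,c).$$
Any other coordinate $J$ contributes the distance $\gamma_J$ from the number $J_p$ to the segment between $J_b$ and $J_c$. Write $p=(X,Y)$ and $Z=X+Y$. Up to $\sigma$ and reversal of the bow, there are two cases. Whenever we apply a symmetry below, we also reverse the bow if this is needed to stay in the same case.

\medskip\noindent
{\sl Case 1: $q=(X+1,Y-1)$.}
Here $X_b\le X<X_c$, $Y_b\ge Y>Y_c$ and $D\le\gamma_Z+\gamma_W$. If $\gamma_W>0$, then $b$ and $c$ are in the same cone, by $\sigma$ the upper one. Then $X<X_c\le k$ and $Y>Y_c\ge s-k$, so $p$ is in a notch. Hence $\gamma_W=0$.

If $\gamma_Z>0$, we may assume by $\tau$ that $Z_b,Z_c>Z$. If $X<k$, then $Z_b\le s$ by~(\ref{eq:coords}). Since the edge $pq$ exists, $Z\ge k$, and so $\gamma_Z\le s-k$. The case $Y-1<k$ is symmetric under $\sigma$. Otherwise $Y>k$, and (\ref{eq:coords}) gives $\gamma_Z\le X_b+s-Z\le s-Y<s-k$.

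\medskip\noindent
{\sl Case 2: $q=(X+1,Y)$.}
Here $X_b\le X<X_c$, $Z_b\le Z<Z_c$ and $D\le\gamma_Y+\gamma_W$. Suppose that $\gamma_W>0$. By $\tau$, we may assume that $b$ and $c$ are in the upper cone. Then $X<k$, so $Y\le s-k$ and $Z_b\le Z<s$. This forces $r_b<k$, $Y_b=s-k$ and $Z_b=s-k+r_b$. Therefore
$$\gamma_Y+\gamma_W\le (s-k-Y)+r_b=Z_b-Y\le X<k.$$

Suppose that $\gamma_W=0<\gamma_Y$. By $\tau$, we may assume that $Y_b,Y_c>Y$. By~(\ref{eq:coords}), $Y_b\le\min\{s,Z\}$, and so $\gamma_Y\le\min\{s-Y,X\}$. This is at most $s-k$, since $p$ is not in a notch.

\medskip
In all cases $D\le s-k=i$. \qed
\end{proof}

For steep edges we need two preparatory lemmas.

\begin{lemma}\label{lm:convex}
If $c$ is not a vertex of the upper cone, then $g(j)=d(t_j,c)$ is a convex function on $\{0,\dots,2k\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:dist}, $g(j)=\rho(t_j,c)$. The coordinates of $t_j$ are affine in $j$ on $[0,k]$ and on $[k,2k]$, and $Z,W$ are affine throughout. So we only have to consider the contributions of $X$ and $Y$ to the second difference of $2g$ at $k$. The first is $-1$ if $X_c<k$, and $1$ otherwise. The second is $-1$ if $Y_c>s-k$, and $1$ otherwise. No vertex of the core or of the lower cone makes both negative. \qed
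\end{proof}

\begin{lemma}\label{lm:skew}
Let $y,z$ be vertices of the upper cone with $l_y\le l_z$, $r_y\le r_z$, $h(y)>0$ and $d(y,z)>r_z-r_y$. Then $d(y,z)+h(z)-h(y)\le 3k-2$.
\end{lemma}
\begin{proof}
Write $d(y,z)=(l_z-l_y)+(r_z-r_y)-j$. Then $0\le j<l_z-l_y$, and the quantity to be bounded is $2(r_z-r_y)-j$. If $r_y\ge k$ or $r_z\le k$, it is at most $2k$.

So let $l_y<r_y<k<r_z$. Starting from $y$, raise $r$ to $k$, follow $\min\{l_z-l_y,\,k-l_y,\,r_z-k\}$ rungs, and finish with steep edges. Each rung saves one step. As $j<l_z-l_y$, it follows that $j\ge k-l_y$ or $j\ge r_z-k$. Accordingly, our quantity is at most $3k-2r_y+l_y$ or at most $3k-2r_y$. Both are at most $3k-2$, because $r_y\ge l_y+1\ge 1$. \qed
\end{proof}

\begin{lemma}\label{lm:steep}
Every bow $(b,p,q,c)$ on a steep edge of $G_{i,k}$ has defect $D\le 3k-2$.
\end{lemma}
\begin{proof}
By symmetry, let $p=[l,r]$ and $q=[l+1,r]$ in the upper cone. By Lemma~\ref{lm:cone}$(d)$, $b$ is a new vertex of this cone. We have $l_b\le l$. Otherwise a shortest $(p,b)$-path in the cone would contain a vertex $[l+1,r']$. By Lemma~\ref{lm:cone}$(b)$, that vertex is at least as close to $q$ as to $p$, and then so is $b$. In the same way, $l_c\ge l+1$ if $c$ is in the cone.

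Put $M=d(b,q)+h(q)-h(b)$. If $r_b\ge r$, then $\bar b\supseteq\bar p$ and $M=0$. If $r_b<r$, then $d(b,q)=d(b,p)+1>r-r_b$, and Lemma~\ref{lm:skew} gives $M\le 3k-2$.

\medskip\noindent
{\sl Case 1: $c$ is in the upper cone.}
We use Lemma~\ref{lm:cone}$(b)$ in three subcases.
\begin{itemize}
\item If $r_c\le r$, then $d(q,c)=h(q)-h(c)$ and $d(b,c)\ge h(b)-h(c)$. Hence $D=\Delta_q(b,c)\le M$.
\item If $r_c>r$ and $r_b\ge r$, then $d(b,p)=h(b)-h(p)$, and so $D=\Delta_p(b,c)\le d(p,c)+h(c)-h(p)$. Since $d(p,c)=d(q,c)+1>r_c-r$, Lemma~\ref{lm:skew} gives $D\le 3k-2$.
\item If $r_b<r<r_c$, then $d(b,p)+1+d(q,c)\le (l_c-l_b)+(r_c-r_b)$ and $d(b,c)\ge l_c-l_b$. Hence $D\le 2k$.
\end{itemize}

\noindent
{\sl Case 2: $c$ is not in the upper cone.}
By Lemma~\ref{lm:cone}$(c)$, we have $d(\bar p,c)=d(\bar q,c)$ and
$$D=M+d(\bar q,c)-d(\bar b,c).$$
If $r_b\ge r$, then $M=0$ and $D$ is at most the length $2k$ of the base. Let $r_b<r$. The function $g$ of Lemma~\ref{lm:convex} attains its minimum over $[l,r]$ at some point to the right of $l$. By convexity, this is also its minimum over $[0,r]$. Hence $d(\bar b,c)\ge d(\bar q,c)$ and $D\le M$. \qed
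\end{proof}

\begin{lemma}\label{lm:rung}
Every bow $(b,p,q,c)$ on a rung of positive height in $G_{i,k}$ has defect $D\le 2k-1$.
\end{lemma}
\begin{proof}
By symmetry, let $p=[l,r]$ and $q=[l+1,r+1]$ in the upper cone, so that $l<k\le r$. Define $\varphi(z)=l_z$ on the upper cone and $\varphi(z)=Z_z-(s-k)$ elsewhere. The two expressions agree on the base, so every edge changes $\varphi$ by at most $1$. Thus $d(b,c)\ge\varphi(c)-\varphi(b)$, and it is enough to prove that
\begin{equation}\label{eq:rung}
d(b,p)\le r-\varphi(b),\qquad d(q,c)\le \varphi(c)-(l+1)+(2k-r-1).
\end{equation}

Suppose that $b$ is in the upper cone. Every vertex $[l+1,r']$ is at distance at least $\max\{r'-r,\,r+1-r'\}$ from $p$, and at distance $|r'-r-1|$ from $q$. So $l_b\le l$, as in Lemma~\ref{lm:steep}. Also $r_b\le r$, since otherwise $\bar b\supseteq\bar p\cup\bar q$ and $b$ is equidistant from $p$ and $q$. If $r_b\ge l$, Lemma~\ref{lm:cone}$(b)$ gives $d(b,p)\le r-l_b$. If $r_b<l$, the same bound follows by walking from $b$ to $t_{r_b}$, then to $t_l$, and then to $p$. Symmetrically, if $c$ is in the upper cone, then $l_c\ge l+1$ and $r_c\ge r+1$. The second inequality of~(\ref{eq:rung}) then follows from Lemma~\ref{lm:cone}$(b)$.

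Suppose that $b$ is not in the upper cone. By Lemma~\ref{lm:cone}$(c)$, $b$ is closer to $t_l$ than to $t_{l+1}$. By Lemma~\ref{lm:dist}, this gives $X_b\le l<k$. So $b$ is a core vertex with $Y_b\le s-k$. Hence $d(b,t_l)=l-\varphi(b)$ and $d(b,p)\le r-\varphi(b)$. Symmetrically, if $c$ is not in the upper cone, then $d(t_{r+1},c)=\varphi(c)-(r+1)$ and $d(q,c)\le\varphi(c)-(l+1)$. This proves~(\ref{eq:rung}). \qed
\end{proof}

\begin{theorem}\label{th:lower}
For every $i\ge 4$, there is a planar $\alpha_i$-metric graph of hyperbolicity at least $(i+\lceil i/3\rceil)/2\ge 2i/3$.
\end{theorem}
\begin{proof}
Take $k=\lceil i/3\rceil$, so that $k\ge 2$ and $3k-2\le i$. By Lemmas~\ref{lm:core}, \ref{lm:steep} and~\ref{lm:rung}, $G_{i,k}$ is $\alpha_i$-metric. Consider two corners of the core and the tops of the two cones:
$$u=(0,0,0,0),\quad w=(s,s,2s,0),\quad v=(0,s,s,2k),\quad x=(s,0,s,-2k).$$
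By Lemma~\ref{lm:dist}, each of $u,w$ is at distance $s+k$ from each of $v,x$. Since $d\ge\rho$, we have $d(u,w)+d(v,x)\ge 2s+(s+2k)$. Therefore $2\delta(G_{i,k})\ge s=i+k$. \qed
\end{proof}

\section{Graphs with $\alpha_2$-metric or $\alpha_3$-metric}\label{sec:small}

For $i\in\{2,3\}$ we use four cones instead of two. The pattern is that of the $4$-sun, a chordal graph of hyperbolicity $1$ (see~\cite{BKM01}).

The core $K^{(i)}$ contains a cycle, the \emph{rim}, formed by the integer points on the boundary of the rectangle $[0,i]\times[0,2]$. We write such a point as a pair of digits. The rim consists of a bottom and a top side of length $i$, and a left and a right side of length $2$.
\begin{itemize}
\item $K^{(2)}$ has one more vertex, the \emph{hub}, adjacent to the whole rim.
\item $K^{(3)}$ has four more vertices $a,a',e,e'$, which are pairwise adjacent. Their neighbors on the rim are
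$$\begin{array}{llll}
a: & 00,01,02,10,12, \qquad & a': & 30,31,32,20,22,\\
e: & 01,10,20,12,22, & e': & 31,10,20,12,22.
\end{array}$$
\end{itemize}
All symmetries of the rectangle extend to the core, and the four sides are shortest paths. The graph $H_i$ is obtained by attaching a cone to each side. The cone over a side of length $n$ has all rungs except the highest one, which would join $[0,n-1]$ to $[1,n]$. The graph $H_2$ is planar and has $21$ vertices, and $H_3$ has $32$ vertices.

Consider a bow $(b,p,q,c)$ on a core edge. Call it \emph{special} if $b$ and $c$ are new vertices of the same cone. If it is not special, then Lemma~\ref{lm:cone}$(c)$ gives
\begin{equation}\label{eq:small}
D=\lambda_b+1+\lambda_c-d(\bar b,\bar c),
\end{equation}
where $\lambda_b=d(p,\bar b)=d(q,\bar b)-1$ and $\lambda_c=d(q,\bar c)=d(p,\bar c)-1$.

The \emph{profile} of a core vertex on a side lists its distances to the consecutive edges of that side, each edge being viewed as a set of two vertices. The distance to the shadow of a new vertex is a minimum of consecutive entries of the profile. So, in a special bow, $p$ and $q$ have coordinatewise incomparable profiles on the base of the cone of $b$ and $c$.

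\begin{lemma}\label{lm:short}
Let $C$ be a cone of $H_2$ or $H_3$ over a side of length $2$. Bows on steep edges of $C$ have defect at most $2$, and no special bow has $b$ and $c$ in $C$.
\end{lemma}
\begin{proof}
Consider a bow on a steep edge with upper end $p$. By Lemma~\ref{lm:cone}$(d)$, $b$ is one of the three new vertices of $C$. Each of them is within distance $2$ of every vertex of $C$. So $d(b,q)\le 2$, $d(b,p)\le 1$ and $D\le 2$.

By symmetry, let the base of $C$ be the left side. The two entries of a profile differ by at most $1$, and so do corresponding entries for adjacent vertices. Hence, if two adjacent vertices have incomparable profiles, one profile is strictly increasing and the other is strictly decreasing. The former happens only at $00$ and $10$, and the latter only at $02$ and $12$. No edge joins these two pairs. \qed
\end{proof}

\begin{lemma}\label{lm:H2}
$H_2$ is an $\alpha_2$-metric graph.
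\end{lemma}
\begin{proof}
By Lemma~\ref{lm:short}, only non-special bows on core edges remain. The core has diameter $2$, so $\lambda_b,\lambda_c\le 1$. If $D\ge 3$, then $\lambda_b=\lambda_c=1$ and $\bar b\cap\bar c\neq\emptyset$, by~(\ref{eq:small}). In particular, neither $p$ nor $q$ is the hub. By symmetry, let $p=00$ and $q=10$. Then $\bar b$ contains $01$, so it lies in the left side. Also $\bar c$ contains $20$ but not $10$, so it lies in the right side. The two shadows are disjoint, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lm:H3}
$H_3$ is an $\alpha_3$-metric graph.
\end{lemma}
\begin{proof}
The table gives the distances to $00,10,20,30$ and the profiles on the bottom side. For the mirror images $30,20,31,a',e',32,22$ of the listed vertices, the strings are reversed.
$$\begin{array}{l|ccccccc}
\mbox{vertex} & 00 & 10 & 01 & a & e & 02 & 12\\ \hline
\mbox{distances}\ & \ 0123\ & \ 1012\ & \ 1223\ & \ 1122\ & \ 2112\ & \ 2233\ & \ 2223\\
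\mbox{profile} & 012 & 001 & 122 & 112 & 111 & 223 & 222
\end{array}$$
The core has diameter $3$. Let $F(z)$ be the set of core vertices at distance $3$ from a core vertex $z$. It is empty off the rim. Up to symmetry, the other sets are
$$F(00)=\{22,30,31,32\},\qquad F(01)=\{30,31,32\},\qquad F(10)=\{32\}.$$
Suppose that a bow $(b,p,q,c)$ has defect $D\ge 4$. By Lemma~\ref{lm:bow}, $d(b,q),d(c,p)\ge 3$. Note that any two new vertices of the bottom cone are within distance $2$. By Lemma~\ref{lm:short} and symmetry, there are four cases.

\medskip\noindent
{\sl Case 1: $pq$ is a core edge and the bow is not special.}
By~(\ref{eq:small}), we may assume that $\lambda_b=2$ and $\lambda_c\ge 1+d(\bar b,\bar c)$. Then $\bar b\subseteq F(q)$ and $\bar b\not\subseteq F(p)$. By symmetry, $q\in\{00,01,10\}$.

If $\lambda_c=2$, then $F(p)$ and $F(q)$ are incomparable by inclusion. This forces $q=10$ and $p=20$. But then $\bar b=\{32\}$ and $\bar c=\{02\}$ are at distance $3$.

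So $\lambda_c=1$ and the shadows meet. Thus $\bar c$ is a subpath of a side that contains a neighbor of $q$ and a vertex of $F(q)$, but not $q$. For $q=10$ there is no such subpath. For $q=01$ it is the whole bottom side, up to symmetry. Then $d(p,\bar c)=2$ forces $p=02$, although $F(01)\subseteq F(02)$. For $q=00$ it is $\{10,20,30\}$, and $d(p,\bar c)=2$ forces $p=01$. Then $\bar b$ contains both $30$ and $22$, which do not lie on a common side.

\medskip\noindent
{\sl Case 2: the bow is special, with $b$ and $c$ in the bottom cone.}
By the table, the only edges whose ends have incomparable profiles are $\{10,20\}$ and $\{a,a'\}$. For both, $\{b,c\}=\{[0,1],[2,3]\}$. Hence $D\le 2+1+2-2=3$.

\medskip\noindent
{\sl Case 3: $pq$ is a steep edge of the bottom cone, with upper end $p$.}
By Lemma~\ref{lm:cone}$(d)$, $b$ is a new vertex of this cone. So $d(b,p)=2$, the vertex $q$ is on the base, and $b\in I(p,c)$ by Lemma~\ref{lm:bow}. On a shortest $(p,c)$-path through $b$, the vertex after $b$ is at distance $3$ from $p$, so it is on the base. Up to symmetry, that vertex is $00$, and $b=[0,1]$, $p=[2,3]$, $q=30$.

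Now $d(p,c)=d(00,c)+3$. So $c$ is not a new vertex of the bottom cone, and $d(20,c)=d(30,c)=d(00,c)+2$. A vertex of $\bar c$ nearest to $00$ is therefore two steps farther from $20$ than from $00$. By the table, it is $00$ itself. Thus $\bar c$ lies in the left side and contains $00$. This gives $d(30,c)=d(00,c)+3$, a contradiction.

\medskip\noindent
{\sl Case 4: $p=[0,1]$ and $q=[1,2]$ in the bottom cone.}
Neither $b$ nor $c$ is a new vertex of this cone. By Lemma~\ref{lm:cone}$(c)$, $\bar b$ contains a vertex that is closer to $00$ than to both $10$ and $20$, that is, $00$ or $01$. So $\bar b$ lies in the left side, and $d(b,p)\le h(b)+2$.

Similarly, $\bar c$ contains a vertex closer to $20$ than to both $00$ and $10$, that is, one of $20,30,a',32$. The new vertices of the top cone are equidistant from $p$ and $q$, as their shadows contain $12$ or $22$. So either $c\in\{20,a'\}$, or $\bar c$ lies in the right side. In the first case, $d(q,c)\le 2$ and $d(b,c)\ge h(b)+2$. In the second, $d(q,c)\le h(c)+3$ and $d(b,c)=h(b)+h(c)+3$. Both give $D\le 3$.

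\medskip
Each case contradicts $D\ge 4$. \qed
\end{proof}

\begin{theorem}\label{th:small}
For $i\in\{2,3\}$, the graph $H_i$ is $\alpha_i$-metric and $\delta(H_i)\ge (i+2)/2$.
\end{theorem}
\begin{proof}
The first claim is given by Lemmas~\ref{lm:H2} and~\ref{lm:H3}. Let $u,w,v,x$ be the highest vertices of the bottom, top, left and right cones. The bottom and top sides are at distance $2$, and the left and right sides are at distance $i$. By Lemma~\ref{lm:cone}$(c)$, $d(u,w)=2i+2$ and $d(v,x)=i+4$, while the other four distances equal $i+2$. Hence $2\delta(H_i)\ge (3i+6)-(2i+4)=i+2$. \qed
\end{proof}

Theorems~\ref{th:upper}, \ref{th:lower} and~\ref{th:small} together prove~(\ref{eq:main}).

\begin{corollary}
For every $i\ge 2$, some $\alpha_i$-metric graph is not $\frac{i+1}{2}$-hyperbolic. Moreover, there are no constants $\kappa<2/3$ and $\kappa'$ such that, for all $i$, every planar $\alpha_i$-metric graph is $(\kappa i+\kappa')$-hyperbolic.
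\end{corollary}

\section{Concluding remarks}

The exact value of $f(i)$ remains open for every $i\ge 2$. We single out three questions.
\begin{itemize}
\item[1.] Is $f(i)\le i+O(1)$? In our proof, the excess over $i$ comes from the length $m$ in Lemma~\ref{lm:every}.
\item[2.] Is $f(2)=2$? Hyperbolicity is a multiple of $1/2$, so our bounds give $2\le f(2)\le 3$.
\item[3.] Is the coefficient $2/3$ optimal for planar $\alpha_i$-metric graphs?
\end{itemize}

\end{document}
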